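# Convex integration on every line, and non-uniqueness for every sheared datum of the hydrostatic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the convex integration theorem of Boutros, Markfelder and Titi. Its four structural hypotheses are replaced by a single condition, which is also necessary when the relaxed set is the interior of the convex hull. Our solutions satisfy the constraint almost everywhere on every straight line in space-time. In the original setting they are also strongly continuous in time. As an application, every $L^3$ datum of the hydrostatic Euler equations that depends on the vertical variable has infinitely many global weak solutions satisfying the local energy equality. For smooth data with nowhere vanishing shear there are infinitely many bounded admissible solutions, so weak–strong uniqueness fails.

## 1. Results

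### 1.1. Previous work

The main theorem of [BMT, §2.3.1] concerns a linear first-order system $\mathcal Az=f$ on $(0,T)\times\Omega$, with $\Omega$ bounded and Lipschitz, and a constraint $z(t,x)\in K_{\theta(t,x)}$. It assumes the following.

- **(B1)** The sets $K_\mu$ are compact, continuous in $\mu$, and disjoint from $\operatorname{int}\operatorname{co}K_\mu$.
- **(B2)** Every direction of the wave cone has a homogeneous potential operator. Only frequencies with nonzero spatial part are allowed.
- **(B3)** The lamination hull of $K_\mu$ for this cone has the same interior as $\operatorname{co}K_\mu$.
- **(B4)** There is a continuous function of $(\mu,z)$, concave in $z$, whose zero set in $\operatorname{co}K_\mu$ is $K_\mu$.

Given a $C^1$ subsolution with values in $\operatorname{int}\operatorname{co}K_\theta$, the theorem produces infinitely many bounded solutions with the same initial, terminal and boundary data. They are weakly continuous in time and satisfy the constraint for every $t\in(0,T)$ and a.e. $x$. This generalises De Lellis–Székelyhidi [DS], and it is the tool used in [BM].

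Castro, Faraco and Mengual [CFM] proved another abstract theorem valid at every time. For a fixed constraint set it allows nonconvex hulls. It needs a "semistrongly concave" distance function, excludes purely temporal frequencies, and again gives weak continuity. The general theorems known to me that use no concave distance function give the constraint only a.e. in space-time; see [MŠ, K, Sz, CGSW, M].

### 1.2. The general theorem

Let $I\subset\mathbb R$ be an open interval and $X$ a product of $n$ factors, each $\mathbb R$ or $\mathbb T=\mathbb R/\mathbb Z$. Put $d=1+n$ and $y=(t,x)$. A *segment* $S\subset I\times X$ is a closed straight segment of length at most $1/2$, in any direction. Integrals over $S$ are taken with respect to length.

Let $\mathcal A=\sum_{j=0}^nA_j\partial_j$ be any constant-coefficient operator on $\mathbb R^m$-valued fields, with symbol $\mathbb A(\xi)=\sum_j\xi_jA_j$. Define
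$$\Lambda=\text{closure of }\ \bigcup\{\ker\mathbb A(\xi):\ \xi\ne0,\ \operatorname{rank}\mathbb A(\xi)\text{ is maximal}\}.$$
We exclude the trivial case $\Lambda=\{0\}$. Write $K^\Lambda$ for the smallest superset of $K$ that contains $[z,z']$ whenever it contains $z,z'$ and $z-z'\in\Lambda$.

Let $D\subset I\times X$ be open and nonempty. Let $\mathcal U$ be an open subset and $\mathcal K$ a relatively closed subset of $D\times\mathbb R^m$, with fibres $U_y$ and $K_y$. Assume that, for each compact $C\subset I\times X$, the sets $U_y$ with $y\in C\cap D$ are uniformly bounded. With $Q=(-\frac12,\frac12)^d$ and $(y,z)\in\mathcal U$, put
$$\mathcal T(y,z)=\Big\{\phi\in C_c^\infty(Q;\mathbb R^m):\ \mathcal A\phi=0,\ \int_Q\phi=0,\ z+\phi(Q)\subset U_y\Big\},$$
$$g(y,z)=\sup_{\phi\in\mathcal T(y,z)}\int_Q|\phi|^2 .$$
Our structural hypothesis is a form of Kirchheim's "stability only near $K$" [K].

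**(H)** For each $y\in D$: if $z_j\in U_y$, $z_j\to z$ and $g(y,z_j)\to0$, then $z\in K_y$.

**Theorem 1.** *Assume (H). Let $\bar z:D\to\mathbb R^m$ be continuous with $\bar z(y)\in U_y$, and let $\varepsilon:I\to(0,\infty)$ be continuous. There are infinitely many locally bounded Borel fields $\omega$ on $I\times X$, vanishing outside $D$, such that, with $z=\bar z+\omega$:*

*(a) $\mathcal A\omega=0$ in distributions on all of $I\times X$.*

*(b) For every segment $S$, $z(y)\in K_y$ for a.e. $y\in S\cap D$.*

*(c) $\int_S\omega$ depends continuously on $S$, and $|\int_S\omega|\le\max_{(t,x)\in S}\varepsilon(t)$.*

*(d) If $g$ is continuous on $\mathcal U$, then for all $\chi\in C_c(D)$ and $1\le r<\infty$,*
$$\lim_{\mathbb R^d\ni h\to0}\ \sup_S\int_S|(\chi z)(y+h)-(\chi z)(y)|^r=0 .$$

By Fubini's theorem, (b) gives the constraint for every $t$ and a.e. $x$. By (c), for each box $B\subset X$ the integral $\int_B\omega(t,x)\,dx$ is continuous in $t$ and is $O(\varepsilon(t))$. So $\omega$ is weakly continuous in time. Finally, (d) gives $\chi z\in C(I;L^r(X))$.

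**Theorem 2.**

*(i) (H) holds if, for each $y$ and $\delta>0$, there is $c>0$ with the following property: whenever $z\in U_y$ and $\operatorname{dist}(z,K_y)\ge\delta$, some $\zeta\in\Lambda$ with $|\zeta|\ge c$ has $[z-\zeta,z+\zeta]\subset U_y$.*

*(ii) If $U_y$ is independent of $y$ and $\Lambda$ spans $\mathbb R^m$, then $g$ is continuous.*

*(iii) Let $K_y$ be compact and Hausdorff-continuous in $y$, and let $U_y=\operatorname{int}\operatorname{co}K_y$. Then $\mathcal U$ is open and $g$ is continuous. Moreover (H) holds if $U_y\subset K_y^\Lambda$ for all $y$, and in particular if $K_y-K_y\subset\Lambda$ for all $y$.*

*(iv) In the setting of (iii), (H) is necessary. That is, if (a)–(c) can be achieved on every open subset of $D$, for all $\bar z$ and $\varepsilon$, then (H) holds.*

**Corollary 3.** *The theorem of [BMT] holds without (B4). Its solutions can moreover be taken to satisfy (b) and (d), and hence to lie in $C((0,T);L^r(\Omega))$ for all $r<\infty$.*

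Theorem 1 itself assumes none of (B1)–(B4), and no boundedness or regularity of the domain. Two examples with $\mathcal A=0$ and $m=1$ show the limits of (d).

- Segments cannot be replaced by points. If $K=\{\pm1\}$, no continuous solution is weakly close to $\bar z=0$.
- Some continuity assumption is needed. Take $U_y=(-1,1)$ for $t\le0$, $U_y=(-2,2)$ for $t>0$, and let $\mathcal K$ be the closure of the set of endpoints. Then (H) holds, but no solution is strongly continuous at $t=0$.

### 1.3. The hydrostatic Euler equations

Let $\Omega=\mathbb T^2\times(0,1)$, $x=(x_h,x_3)$ and $v=(u,w)\in\mathbb R^2\times\mathbb R$. The equations and the local energy inequality are
$$\operatorname{div}v=0,\qquad \partial_tu+\operatorname{div}(u\otimes v)+\nabla_hp=0,\qquad p=p(t,x_h),\qquad w|_{x_3=0,1}=0,\tag{1}$$
$$\partial_t\tfrac12|u|^2+\operatorname{div}\big((\tfrac12|u|^2+p)v\big)\le0.\tag{2}$$
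A *weak solution* satisfies (1) against test functions in $C_c^\infty([0,\infty)\times\overline\Omega)$, with initial datum $u_0$ and with all terms integrable. It is *admissible* if (2) holds in the same sense, with initial energy density $\frac12|u_0|^2$. For bounded solutions these are the definitions of [BMT, §1.2.5]. Write $\langle f\rangle=\int_0^1f\,dx_3$ and $\tilde f=f-\langle f\rangle$.

Improving on [CM], the paper [BMT] constructs weak solutions without (2) for all compatible bounded data. It also shows that *some* data have infinitely many admissible solutions. For the ordinary Euler equations on the torus, Demmel and Wiedemann [DW] recently obtained, for every datum, a solution whose total energy never exceeds the initial one. They leave the local inequality open.

**Theorem 4.** *Let $u_0\in L^2(\Omega;\mathbb R^2)$ satisfy $\operatorname{div}_h\langle u_0\rangle=0$.*

*(i) If $\tilde u_0\ne0$, there are infinitely many weak solutions with $u\in C([0,\infty);L^2)$ and $\|u(t)\|_2=\|u_0\|_2$ for all $t$. They are locally bounded on $(0,\infty)\times\overline\Omega$, satisfy (2) there with equality, and have $v\in C((0,\infty);L^r)$ for all $r<\infty$. If $u_0\in L^3$, they are admissible.*

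*(ii) If $u_0\in C^\infty(\overline\Omega)$ and $\partial_3u_0$ vanishes nowhere on $\overline\Omega$, there are infinitely many admissible solutions with $(u,w,p)\in L^\infty((0,\infty)\times\Omega)$.*

*(iii) If $u_0$ is smooth and $\tilde u_0=0$, then $v$ is unique among weak solutions with $\|u(t)\|_2\le\|u_0\|_2$ for a.e. $t$.*

Part (iii) shows that the hypothesis of (i) cannot be dropped. In (i) we do not claim boundedness as $t\to0$. Part (ii) covers the stationary Couette flow $u_0=(x_3,0)$, so weak–strong uniqueness fails in the bounded admissible class of [BMT].

## 2. Oscillations that equidistribute on every line

In [DS, BMT] time slices are controlled by shifting a grid. We instead centre the oscillations on a curved lattice, so that every line sees their full space-time average.

**Lemma 5.** *Let $z:D\to\mathbb R^m$ be continuous with $z(y)\in U_y$. Let $C\subset D'\subset D$ with $C$ compact and $D'$ open. Let $f_l$ be finitely many continuous real functions on $\{(y,\zeta):z(y)+\zeta\in U_y\}$. Suppose that $f_l(y,0)\le0$ for $y\notin C$, and that for each $y\in C$ there is $\phi_y\in\mathcal T(y,z(y))$ with*
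$$\int_Qf_l(y,\phi_y(s))\,ds\le0\quad\text{for all }l.$$
*Then for every $\delta>0$ there is $P\in C_c^\infty(D';\mathbb R^m)$ with $\mathcal AP=0$, $\int P=0$, $z(y)+P(y)\in U_y$ on $D$, and*
$$\int_{S\cap D}f_l(y,P(y))\le\delta\quad\text{for all }l\text{ and all segments }S.$$

*Proof.* **Step 1: equidistribution.** Fix a unit vector $\alpha\in\mathbb R^d$ with rationally independent coordinates, and put $\Psi(y)=y+|y|^2\alpha$. For every continuous $\mathbb Z^d$-periodic function $f$,
$$\sup_S\Big|\int_Sf(j\Psi(y))-|S|\int_Qf\Big|\longrightarrow0\qquad(j\to\infty),\tag{3}$$
where $S$ ranges over segments in $\mathbb R^d$. By uniform approximation it suffices to treat $f(s)=e^{2\pi i\xi\cdot s}$ with $\xi\in\mathbb Z^d\setminus\{0\}$. Along any unit-speed line the phase is a quadratic polynomial with leading coefficient $2\pi j\,\xi\cdot\alpha\neq0$. Boundedness of the Fresnel integrals gives the uniform estimate $O(|j\,\xi\cdot\alpha|^{-1/2})$.

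**Step 2: the curved lattice.** Let $\phi\in C_c^\infty(Q;\mathbb R^m)$ have periodic extension $\phi^\sharp$. Take $r\le1/8$ with $2r\sqrt d<\operatorname{dist}(\operatorname{supp}\phi,\partial Q)$, and put
$$\phi^j(y)=\sum_{a\in B_{2r},\ j\Psi(a)\in\mathbb Z^d}\phi(j(y-a)).$$
We claim that, for large $j$ and $y\in B_r$, at most one term is nonzero and
$$|\phi^j(y)-\phi^\sharp(j\Psi(y))|\le4r\sqrt d\,\operatorname{Lip}\phi .\tag{4}$$

For $y,a\in B_{2r}$ we have
$$|\Psi(y)-\Psi(a)-(y-a)|\le4r|y-a|\le\tfrac12|y-a|.\tag{5}$$
In particular $\Psi$ is injective and open on $B_{2r}$. If the term indexed by $a$ is nonzero at $y$, then (5) and the choice of $r$ give $j\Psi(y)-j\Psi(a)\in Q$. So $j\Psi(a)$ is the unique lattice point nearest to $j\Psi(y)$, and this determines $a$.

Conversely, $\Psi(B_{2r})$ is a neighbourhood of $\Psi(\overline B_r)$. So for large $j$, a lattice point nearest to $j\Psi(y)$ has the form $j\Psi(a)$ with $a\in B_{2r}$. For this $a$ we have $j|y-a|\le\sqrt d$ by (5), and
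$$\phi^j(y)=\phi(j(y-a)),\qquad\phi^\sharp(j\Psi(y))=\phi(j\Psi(y)-j\Psi(a)).$$
Now (5) gives (4).

**Step 3: gluing.** For $y_0\in C$ and $\phi=\phi_{y_0}$, choose $r$ as in Step 2 and so small that $\overline B_r(y_0)\subset D'$ and, for $y\in\overline B_r(y_0)$:

- $z(y)+\phi(Q)\subset U_y$;
- $|f_l(y,\zeta)-f_l(y_0,\zeta')|\le\delta$ whenever $\zeta,\zeta'\in\phi(Q)$ and $|\zeta-\zeta'|\le4r\sqrt d\operatorname{Lip}\phi$.

This is possible because $\phi(Q)$ is compact and $\mathcal U$ is open. Cover $C$ by finitely many such balls $B^i$, with centres $y_i$ and fields $\phi_i$. Put $O_i=B^i\setminus\bigcup_{k<i}\overline{B^k}$. Let $P$ be the sum, over $i$, of those terms of $\phi_i^j(\cdot-y_i)$ whose support lies in $O_i$.

Then $\mathcal AP=0$ and $\int P=0$. On $O_i$ we have $P(y)\in\phi_i(Q)$, so $z(y)+P(y)\in U_y$. Moreover $P=\phi_i^j(\cdot-y_i)$ on $O_i$, except within distance $\sqrt d/j$ of the spheres $\partial B^k$. These shells meet any segment in length $O(j^{-1/2})$, uniformly in the segment. Outside the balls, $f_l(y,P)=f_l(y,0)\le0$. Therefore (4) gives
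$$\int_{S\cap D}f_l(y,P)\le\sum_i\int_{S\cap O_i}f_l\big(y_i,\phi_i^\sharp(j\Psi(y-y_i))\big)+\frac\delta2+O(j^{-1/2}).$$
Each $S\cap O_i$ consists of at most $i$ intervals. By (3) and the hypothesis, the sum is at most $o(1)$, uniformly in $S$. Take $j$ large. ∎

## 3. The function $g$

In this lemma $y$ is fixed and omitted.

**Lemma 6.** *The function $g$ is bounded and lower semicontinuous on $U$, and*
$$g(z)\ge\int_Q|\phi|^2+\int_Qg(z+\phi(s))\,ds\qquad\text{for }\phi\in\mathcal T(z).\tag{6}$$
*The function $g+|\cdot|^2$ is concave on every interval in $U$ whose direction is in $\Lambda$. In particular, $g(z)\ge|\zeta|^2$ if $\zeta\in\Lambda$ and $[z-\zeta,z+\zeta]\subset U$. Hence $g>0$ on $U$.*

*Proof.* Boundedness is clear. Each $\phi\in\mathcal T(z)$ lies in $\mathcal T(z')$ for $z'$ near $z$, which gives lower semicontinuity.

To prove (6), take $0<\lambda<1$ and $\gamma\in C_c(Q)$ with $0\le\gamma\le g(z+\phi)$. Apply Lemma 5 on the domain $Q$, with constant fibre $U$, to the field $z+\phi$, the set $C=\operatorname{supp}\gamma$ and the function
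$$f(s,\zeta)=\lambda\gamma(s)+|\phi(s)|^2-|\phi(s)+\zeta|^2 .$$
Its hypothesis holds by the definition of $g$, since test fields have mean zero. We obtain $\phi+P\in\mathcal T(z)$ with $\int|\phi+P|^2\ge\int|\phi|^2+\lambda\int\gamma-2\delta$. Let $\delta\to0$ and $\lambda\to1$, and take the supremum over $\gamma$, using lower semicontinuity.

Next we construct potentials; compare [R, HNR]. Let $\mathbb A(\eta)$ have maximal rank, $\eta\neq0$, and let $\zeta\in\ker\mathbb A(\eta)$. Choose rows forming a basis of the row space at $\eta$. After permuting columns, write these rows as $(B(\xi)\ \ B'(\xi))$ with $B(\eta)$ invertible. Split $\zeta=(\zeta',\zeta'')$ accordingly, and put
$$L(\xi)=\frac{\xi\cdot\eta}{|\eta|^2\det B(\eta)}\Big(-\operatorname{adj}B(\xi)\,B'(\xi)\zeta'',\ \det B(\xi)\,\zeta''\Big).$$
This polynomial is homogeneous of some degree $k\ge1$, satisfies $L(\eta)=\zeta$, and is annihilated by the chosen rows. By maximality these rows span the row space for $\xi$ near $\eta$. So the polynomial $\mathbb A(\xi)L(\xi)$ vanishes identically. For $\chi\in C_c^\infty(Q;[0,1])$ and smooth periodic $H$, the field
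$$j^{-k}L(\partial)\big[\chi(s)H(j\eta\cdot s)\big]=\chi(s)H^{(k)}(j\eta\cdot s)\,\zeta+O(1/j)$$
is therefore $\mathcal A$-free with mean zero.

Now let $\zeta\in\Lambda$, $0<\tau<1$ and $[z-\tau\zeta,z+(1-\tau)\zeta]\subset U$. Approximate $\zeta$ by vectors as above and $1_Q$ by $\chi$. Take for $H^{(k)}$ mollifications of the mean-zero periodic step function with values $1-\tau$ and $-\tau$. This gives $\phi_i\in\mathcal T(z)$ whose distributions converge to $\tau\delta_{(1-\tau)\zeta}+(1-\tau)\delta_{-\tau\zeta}$. For $\hat g=g+|\cdot|^2$, (6) and lower semicontinuity yield
$$\hat g(z)\ge\liminf_i\int_Q\hat g(z+\phi_i)\ge\tau\hat g(z+(1-\tau)\zeta)+(1-\tau)\hat g(z-\tau\zeta).\qquad∎$$

**Proof of Theorem 2.** Part (i) follows from $g(z)\ge|\zeta|^2$. In (ii), $\hat g$ is bounded and separately concave in a basis taken from $\Lambda$, so it is locally Lipschitz.

(iii) Put $\varrho(y,z)=\min_{|e|=1}\max_{k\in K_y}e\cdot(k-z)$. This function is concave in $z$, and $\mathcal U=\{\varrho>0\}$. Also
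$$|\varrho(y,z)-\varrho(y',z')|\le\Delta:=d_H(K_y,K_{y'})+|z-z'|,$$
so $\mathcal U$ is open. For $\phi\in\mathcal T(y,z)$ and $0<\lambda<1$ we get $\varrho(y',z'+\lambda\phi)>(1-\lambda)\varrho(y,z)-\Delta$. Hence $g(y',z')\ge\lambda^2g(y,z)$ whenever $\Delta\le(1-\lambda)\varrho(y,z)$. The same holds with the two points exchanged, so $g$ is continuous.

Suppose $z\in U_y\subset K_y^\Lambda$. On $\operatorname{co}K_y$, the function
$$\xi\mapsto g(y,z+\lambda(\xi-z))+\lambda^2|\xi-z|^2$$
is concave in $\Lambda$-directions. It is at least $\lambda^2\operatorname{dist}(z,K_y)^2$ on $K_y$, hence on $K_y^\Lambda$, hence at $z$. Letting $\lambda\to1$ gives
$$g(y,z)\ge\operatorname{dist}(z,K_y)^2,\tag{7}$$
which implies (H).

If $K-K\subset\Lambda$, then $K^\Lambda=\operatorname{co}K$. Indeed, a convex combination $\sum\tau_ik_i$ lies on an interval parallel to $k_1-k_2$ whose endpoints are combinations of fewer points, and we conclude by induction.

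(iv) Fix $(y,z)\in\mathcal U$ and $0<\lambda<1$. Take $\omega$ satisfying (a)–(c) for the constant field $\bar z=z$ on a small cube $D'$ centred at $y$. If $D'$ is small enough, then $|\omega|\ge\lambda\operatorname{dist}(z,K_y)$ a.e. on $D'$, and $z+\lambda\omega$ lies a.e. in the compact convex set
$$\{\varrho(y,\cdot)\ge\tfrac12(1-\lambda)\varrho(y,z)\}\subset U_y .$$
Rescale $D'$ to $\lambda Q$ and mollify $\lambda\omega$. The mean $c$ of the resulting field is as small as we like, by (c). Testing (a) with the coordinate functions shows that $A_jc=0$ for all $j$. So subtracting $c$ times a fixed bump function of integral one gives an element of $\mathcal T(y,z)$. Let $\varepsilon$ and the mollification scale tend to zero, and then let $\lambda\to1$. This proves (7), and hence (H). ∎

## 4. Proof of Theorem 1 and Corollary 3

Since $g(y,\cdot)$ is positive and lower semicontinuous on $U_y$, (H) remains true for $\mathcal K\setminus\mathcal U$. So we may assume $\mathcal K\cap\mathcal U=\emptyset$. Put $\mathsf d(y,z)=\min\{1,\operatorname{dist}((y,z),\mathcal K)\}$.

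By (H) and compactness, for each $y$ and $\delta>0$ there is a constant $C$ with $\mathsf d(y,\cdot)\le\delta+Cg(y,\cdot)$ on $U_y$. Applying (6) to a field that nearly attains the supremum defining $g$, we obtain
$$\inf_{\phi\in\mathcal T(y,z)}\int_Q(g+\mathsf d)(y,z+\phi(s))\,ds=0\qquad\text{for }(y,z)\in\mathcal U.\tag{8}$$

**The iteration.** Choose $0=\chi_0\le\chi_1\le\dots\le1$ in $C_c(D)$ such that each compact subset of $D$ lies in some $\{\chi_k=1\}$. We construct $\omega_k=P_1+\dots+P_k\in C_c^\infty(D)$ with $\mathcal A\omega_k=0$ and $z_k=\bar z+\omega_k\in U_y$. Start with $\omega_0=0$ and $\delta_0=1/2$. Once $\omega_k$ is known, choose $0<\delta_k\le\delta_{k-1}/2$ so that $\omega_k$ varies by at most $2^{-k}$ over distances at most $\delta_k$.

To obtain $P_k$, apply Lemma 5 to $z_{k-1}$, with $C=\operatorname{supp}\chi_k$ and $D'\Subset D$. Use the functions
$$\pm\zeta_1,\dots,\pm\zeta_m,\qquad\chi_k(y)\big(\mathsf d(y,z_{k-1}(y)+\zeta)-4^{-k}\big).$$
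If $g$ is continuous, use also
$$\chi_k(y)\big(g(y,z_{k-1}(y)+\zeta)-4^{-k}\big),\qquad\chi_{k-1}(y)\big(|\zeta|^2-g(y,z_{k-1}(y))\big).$$
The hypothesis of the lemma holds by (8) and the definition of $g$. With a small enough tolerance we get, for all segments $S$,
$$\Big|\int_SP_k\Big|\le2^{-k}\min\{\delta_{k-1},\max_S\varepsilon\},\qquad\int_S\chi_k\,\mathsf d(y,z_k)\le4^{-k}.\tag{9}$$
If $g$ is continuous, we also get
$$\int_S\chi_k\,g(y,z_k)\le4^{-k},\qquad\int_S\chi_{k-1}|P_k|^2\le\int_S\chi_{k-1}\,g(y,z_{k-1})+4^{-k}\le5\cdot4^{-k}.\tag{10}$$

**Convergence on every segment.** We use a one-dimensional version of the controlled convergence argument of [MŠ]. The $\omega_k$ are locally uniformly bounded. Fix $S$, and let $\omega^S$ be a weak-$*$ limit point of $\omega_k|_S$ in $L^\infty(S)$. If $S'\subset S$ has centre $y$ and length $\delta_k$, then (9) gives
$$\Big|\frac1{\delta_k}\int_{S'}\omega^S-\omega_k(y)\Big|\le2^{-k}+\frac1{\delta_k}\sum_{l>k}2^{-l}\delta_{l-1}\le2^{1-k}.$$
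By Lebesgue's differentiation theorem, $\omega_k$ converges a.e. on $S$.

Define $\omega=\lim\omega_k$ where the limit exists, and $\omega=0$ elsewhere. This is a single Borel function, and $\omega_k\to\omega$ a.e. on every segment. By Fubini's theorem the convergence also holds a.e. in $I\times X$, so dominated convergence gives (a). The second estimate in (9) and Fatou's lemma give (b). By the first estimate in (9), $\sum_k\int_SP_k$ converges uniformly in $S$, which gives (c).

If $g$ is continuous, (10) shows that $\chi z_k\to\chi z$ in the translation-invariant seminorm $\sup_S\|\cdot\|_{L^2(S)}$. Each $\chi z_k$ is uniformly continuous. This proves (d) for $r=2$, and boundedness gives the other exponents.

Finally, $\omega\ne0$ a.e. in $D$, because $\mathcal K\cap\mathcal U=\emptyset$. Replacing $\varepsilon$ by $\varepsilon/j$ gives such fields converging weakly to $0$. So there are infinitely many. ∎

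**Proof of Corollary 3.** Take $I\times X=\mathbb R^{1+n}$, $D=(0,T)\times\Omega$ and $K_y=K_{\theta(y)}$. The symbol of a potential in (B2) satisfies $\mathbb A(\xi)L(\xi)=0$ for all $\xi$, and $L(\eta)=\zeta$. Frequencies of maximal rank are dense, so $\zeta\in\Lambda$. Thus the cone of [BMT] is contained in $\Lambda$. It is nonzero, by (B1), (B3) and the existence of a subsolution.

By (B3) and Theorem 2(iii), all of Theorem 1 applies. The field $\omega$ is $\mathcal A$-free on $\mathbb R^{1+n}$, weakly continuous in $t\in\mathbb R$, and zero outside $D$. So $z$ solves the same system as $\bar z$, with the same data. Since $z$ and $\Omega$ are bounded, (d) gives $z\in C((0,T);L^r(\Omega))$. ∎

## 5. Relaxation of the hydrostatic equations

From now on $X=\mathbb T^2\times\mathbb R$ and $D=(0,\infty)\times\Omega$. Besides Calderón–Zygmund estimates, we use one classical result. The Euler equations on $\mathbb T^2$ with smooth datum and force have a global smooth solution, and without force the supremum of the vorticity is conserved.

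As in [GK, M], we include the energy flux among the unknowns. Let $M$ be a symmetric $2\times2$ matrix, $W\in\mathbb R^2$, $F\in\mathbb R^3$ and $e=\frac12\operatorname{tr}M$. The relaxed system for $\bar z=(\bar v,M,W,F)$, with $\bar v=(\bar u,\bar w)$, is
$$\begin{gathered}\operatorname{div}\bar v=0,\qquad\partial_t\bar u+\operatorname{div}_hM+\partial_3W=-\nabla_hp,\qquad\partial_te+\operatorname{div}F\le0,\\ \bar w=0,\quad W=0,\quad F_3=0\qquad\text{at }x_3=0,1 .\end{gathered}\tag{11}$$
Let $\mathcal A$ be the operator given by the three left sides in the first line, and put
$$\Phi_p(v)=\big(v,\ u\otimes u,\ uw,\ (\tfrac12|u|^2+p)v\big).$$
The symbol $\mathbb A(\xi_0,\xi)$ is onto $\mathbb R^4$ whenever the spatial frequency $\xi$ is nonzero: choose first $v$, then $(M,W)$, then $F$. Given $v^1,v^2$, choose $\xi\ne0$ orthogonal to $v^1-v^2$, and put $\xi_0=-\xi\cdot v^1$. Then $\mathbb A(\xi_0,\xi)\Phi_p(v^i)=(-\xi_0,0,-p\xi_0)$ for $i=1,2$. Hence
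$$\Phi_p(v^1)-\Phi_p(v^2)\in\Lambda.\tag{12}$$

If $v'=(u',w')$ is a bounded random vector with mean zero, put
$$R=\mathbb E\,u'\otimes u',\qquad a=\mathbb E\,u'w',\qquad\Theta=\mathbb E\,|u'|^2v'.$$
Then $\mathbb E\,\Phi_p(\bar v+v')=(\bar v,M,W,F)$, where
$$M=\bar u\otimes\bar u+R,\qquad W=\bar u\bar w+a,\qquad F=(e+p)\bar v+(R\bar u,\ \bar u\cdot a)+\tfrac12\Theta.\tag{13}$$

**Lemma 7.** *Let $R$ be positive definite, $a\in\mathbb R^2$, $\Theta=(\Theta_h,\Theta_3)\in\mathbb R^3$ and $L\ge\sqrt{\operatorname{tr}R}$. Let $0<\delta\le1/6$ satisfy $2\delta L^2+2\delta^{1/3}|\Theta|^{2/3}\le\lambda_{\min}(R)$. There is a mean-zero random vector $v'$ with finitely many values and moments $R,a,\Theta$, such that $|u'|\le L$ wherever $w'\ne0$, and*
$$\mathbb E|w'|\le\frac{|a|}L+\frac{2|\Theta_3|}{L^2},\qquad\mathbb E|u'|^3\le C(L^3+|\Theta_h|),$$
$$|v'|\le C\Big(L+\frac{|a|}{\delta L}+\frac{|\Theta|}{\delta L^2}+\frac{|\Theta|^{1/3}}{\delta^{1/3}}\Big).$$

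*Proof.* Use three disjoint events of probability $\delta$, with the following conditional laws.

1. $v'=\pm(L\hat a,\ |a|/(\delta L))$ with equal probabilities, where $a=|a|\hat a$ and $|\hat a|=1$.
2. $v'=(Le_1,c),\ (-Le_1,c),\ (0,-c)$ with probabilities $\frac14,\frac14,\frac12$, where $c=2\Theta_3/(\delta L^2)$.
3. $v'=(2b,0),\ (-b,0)$ with probabilities $\frac13,\frac23$, where $2\delta|b|^2b=\Theta_h$.

Each law has mean zero. Among the moments $a,\Theta_3,\Theta_h$, the three events produce exactly the first, second and third, respectively. Their total contribution to $\mathbb E\,u'\otimes u'$ has trace at most $2\delta L^2+2\delta|b|^2\le\lambda_{\min}(R)$. So the remaining part of $R$ is positive semidefinite, with eigenvalues $\mu_i$ and orthonormal eigenvectors $f_i$. On the remaining event let $w'=0$, and let $u'$ be uniform on the four vectors $\pm\sqrt{2\mu_i/(1-3\delta)}\,f_i$. These have length at most $2L$, and the stated bounds follow. ∎

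To control integrability near $t=0$, define
$$H_2=(1+|u|)|w|,\qquad H_3=(1+|u|^2+|p|)|v|.$$
For a state with $M>\bar u\otimes\bar u$, put $L=(1+\operatorname{tr}M+|p|)^{1/2}$ and
$$\Xi_2=L|\bar w|+|W|+|F|,\qquad\Xi_3=L^3+L^2|\bar w|+L|W|+|F|.$$
Solving (13) for the moments gives
$$|a|\le|W|+L|\bar w|,\qquad|\Theta_h|\le C(|F|+L^3),\qquad|\Theta_3|\le C(|F|+L|W|+L^2|\bar w|).$$
Apply Lemma 7 with $\delta$ small and put $v=\bar v+v'$. Then $\mathbb E|u|^2\le L^2$, and $|u|\le2L$ wherever $w'\ne0$. Therefore, with an absolute constant $C_0$,
$$\mathbb E\,\Phi_p(v)=(\bar v,M,W,F),\qquad\mathbb EH_q\le C_0\,\Xi_q\quad(q=2,3).\tag{14}$$

## 6. Proof of Theorem 4(i)

We damp $\tilde u_0$ by a factor $1-\theta(t)$, using the flux $W$. This releases energy of order $\theta$. If it is done fast enough, regularising the datum costs only a small multiple of $\theta$.

Let $q=3$ if $u_0\in L^3$, and $q=2$ otherwise. Put $b_0=\langle u_0\rangle$ and $E_0=\frac12\|u_0\|_2^2$. Let $\mathbb P$ be the Leray projector on $\mathbb T^2$, and let $\nu\in(0,1)$ be a small parameter. Constants below may depend on $\|u_0\|_q$, but not on $\nu$.

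**Step 1: smooth approximations and a time scale.** There are fields $u^\theta(x)$, smooth on $(0,1]\times\overline\Omega$, with
$$\operatorname{div}_h\langle u^\theta\rangle=0,\qquad\|u^\theta-u_0\|_q\le\nu\theta,\qquad\|\partial_\theta u^\theta\|_q\le C.$$
To construct them, at $\theta=2^{-k}$ take a mollification of the even periodic extension of $u_0$ in $x_3$ that is within $\nu2^{-k-1}$ of $u_0$. Interpolate between consecutive choices by a rescaled smooth step function.

Let $V$ be the global smooth solution of the time-rescaled Euler equations
$$\partial_tV+(1+\nu)\mathbb P\operatorname{div}_h(V\otimes V)=0,\qquad V(0)=\langle u^1\rangle.$$
Choose a continuous nonincreasing function $N$ on $(0,1]$ with
$$N(\theta)\ge1+\|u^\theta\|_{C^2}+\sup_{t\le1}\|V(t)\|_{C^2}.$$
Put $t_*=\nu\int_0^1N^{-2}<1$. For $0\le t\le t_*$ define $\vartheta(t)$ by $t=\nu\int_0^{\vartheta}N^{-2}$, and set
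$$\theta=2\vartheta-\vartheta^2,\qquad\sigma=\nu\theta,\qquad\ell=t-\frac{t^2}{2t_*}.$$
Extend these three functions by constants for $t\ge t_*$. They are positive, nondecreasing and $C^1$ on $(0,\infty)$, and $0\le\ell'\le1$. From now on $N$ means $N(\theta(t))$. Since $\theta\ge\vartheta$ and $N$ is nonincreasing,
$$\ell N\le\int_0^{\min(t,t_*)}N^2\,d\tau\le\sigma .\tag{15}$$

Define
$$s=\langle u^\theta\rangle+(1-\theta)\,\widetilde{u^\theta}+V(t)-V(0).$$
For $t\ge t_*$ we have $s=V$. The operator $\mathbb P\operatorname{div}_h$ is bounded from $C^2$ to $C^0$. So for $t\le t_*$ we have $|\partial_tV|\le CN^2$, and
$$\|s\|_{C^2}\le CN,\qquad\|\partial_ts\|_q\le C(\theta'+N^2),\qquad\|s-b_0-(1-\theta)\tilde u_0\|_q\le C\sigma.\tag{16}$$

**Step 2: the velocity.** Let $\rho\ge0$ be a radial mollifier supported in the unit disc. Put $\rho_\ell=\ell^{-2}\rho(\cdot/\ell)$ and $\psi_\ell(x_h)=(x_h/\ell)\rho_\ell(x_h)$. Then
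$$\partial_\ell\rho_\ell=-\operatorname{div}_h\psi_\ell,\qquad|\psi_\ell|\le\rho_\ell,\qquad\int\psi_\ell=0,$$
and $\psi_\ell$ is the gradient of a compactly supported radial function. Since $\operatorname{div}_hb_0=0$, the symmetric matrix
$$\Sigma_{ij}=\ell'\,(\psi_\ell^i*b_{0,j}+\psi_\ell^j*b_{0,i})$$
is trace-free and satisfies $\partial_t(\rho_\ell*b_0)+\operatorname{div}_h\Sigma=0$. A similar identity for a time-dependent mollifier is used in [DW]. Put
$$\bar u=\tilde s+\rho_\ell*b_0-\int_0^t(1+\sigma)\,\mathbb P\operatorname{div}_h\langle s\otimes s\rangle\,d\tau,\qquad\bar w=-\int_0^{x_3}\operatorname{div}_h\tilde s .$$
Then $\operatorname{div}\bar v=0$, $\bar w$ vanishes at $x_3=0,1$, and
$$\bar u-s=\rho_\ell*b_0-\langle u^\theta\rangle-\int_0^t\big[(1+\sigma)\mathbb P\operatorname{div}_h\langle s\otimes s\rangle+\partial_tV\big]\,d\tau .$$
The integrand is $O(N^2)$ before $t_*$ and vanishes afterwards. Let $f=b_0-\langle u^\theta\rangle$, so that $\|f\|_q\le\sigma$. By (15),
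$$|\bar u-s|+|\Sigma|\le C(\rho_\ell*|f|+\sigma).$$
Together with (16), this shows that $\bar u(t)\to u_0$ in $L^2$ as $t\to0$.

Put $G=|f|^2/\sigma$. Then $\|G\|_{q/2}\le\sigma$ and $\|\partial_tG\|_1\le C\theta'$. Jensen's inequality gives $(\rho_\ell*|f|)^2\le\sigma\,\rho_\ell*G$. Hence there is a constant $C_1$ with
$$|\Sigma|+(1+\sigma^{-1})|\bar u-s|^2\le C_1(\rho_\ell*G+\sigma).\tag{17}$$

**Step 3: the stress and the pressure.** Define
$$\mu(t)=E_0-\tfrac12(1+\sigma)\|s\|_2^2-C_1\|G\|_1,\qquad\lambda=C_1\rho_\ell*G+\mu,$$
$$M=(1+\sigma)\,s\otimes s+\Sigma+\lambda\,\mathrm{Id}.$$
Then $e=\frac12(1+\sigma)|s|^2+\lambda$ and $\int_\Omega e=E_0$. We have
$$\|b_0+(1-\theta)\tilde u_0\|_2^2\le2E_0-\theta\|\tilde u_0\|_2^2 .$$
So (16) gives $\mu\ge\frac12\theta\|\tilde u_0\|_2^2-C_2\sigma$ for $t\le t_*$. Both sides are constant for $t\ge t_*$. Since $\tilde u_0\ne0$, we can fix $\nu$ with $(C_1+C_2)\nu<\frac12\|\tilde u_0\|_2^2$. Then $\mu>C_1\sigma$, and (17) gives, for all $t>0$,
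$$M>(1+\sigma)\,s\otimes s+(1+\sigma^{-1})(\bar u-s)\otimes(\bar u-s)\ge\bar u\otimes\bar u .$$

Put
$$\pi=-(1+\sigma)\Delta_h^{-1}\operatorname{div}_h\operatorname{div}_h\langle s\otimes s\rangle,\qquad p=\pi-\lambda,$$
$$W=-\int_0^{x_3}\big(\partial_t\tilde s+(1+\sigma)\operatorname{div}_h\widetilde{s\otimes s}\big).$$
The fields $\Sigma,\lambda,p$ do not depend on $x_3$. The vertical mean of the momentum equation in (11) holds by the definitions of $\bar u,\Sigma,\pi$. Its mean-free part holds by the definition of $W$. Also $W=0$ at $x_3=0,1$.

**Step 4: the energy flux.** We have $\partial_te=\gamma-C_1\ell'\operatorname{div}_h(\psi_\ell*G)$, where
$$\gamma=\partial_t\big[\tfrac12(1+\sigma)|s|^2\big]+C_1\rho_\ell*\partial_tG+\mu'$$
is continuous and has mean zero on $\Omega$. Put
$$F_h=C_1\ell'\,\psi_\ell*G-\nabla_h\Delta_h^{-1}\langle\gamma\rangle,\qquad F_3=-\int_0^{x_3}\tilde\gamma .$$
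Now (11) holds with equality. The kernel of $\nabla_h\Delta_h^{-1}$ is integrable, so all the fields are continuous on $(0,\infty)\times\overline\Omega$.

For $t\le t_*$, (16) and the bounds on $G$ give
$$\|F\|_1+\|W\|_q\le C(\theta'+N^2),\qquad\|\bar w\|_\infty\le CN,\qquad\|\lambda\|_{q/2}\le C,\qquad\|\pi\|_\infty\le CN^2 .$$
Hence $\|L\|_2\le CN$. If $q=3$, the Calderón–Zygmund inequality gives $\|\pi\|_{3/2}\le C$, and so $\|L\|_3\le C$. In either case Hölder's inequality yields
$$\int_\Omega(\Xi_q+|p|)\,dx\le C(\theta'+N^2)\in L^1(0,t_*).\tag{18}$$

**Step 5: convex integration.** Add to the state one real coordinate on which $\mathcal A$ does not act. Give the subsolution $\bar z$ the value $\bar\eta=C_0\Xi_q+1$ in this coordinate. For $J>0$ put
$$K_y^J=\big\{(\Phi_{p(y)}(v),\ H_q(v,p(y))+h):\ |v|\le J,\ 0\le h\le J\big\}.$$
By (14), the union $\bigcup_J\operatorname{co}K_y^J$ contains the open set $\{M>\bar u\otimes\bar u,\ \eta>C_0\Xi_q\}$, and this set contains $\bar z(y)$. A small simplex around $\bar z(y)$ lies in a single $\operatorname{co}K_y^J$. Thus $\bar z(y)\in\operatorname{int}\operatorname{co}K_y^J$ for some $J$, and the same $J$ works near $y$. Since $\overline\Omega$ is compact, there is a continuous $J(t)$ that works on all of $(0,\infty)\times\overline\Omega$.

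By (12) and Theorem 2(iii), Theorem 1 applies with $I=(0,\infty)$, $K_y=K_y^{J(t)}$ and $\varepsilon(t)=\min(t,1)$. We obtain $v\in C((0,\infty);L^r)$, locally bounded on $(0,\infty)\times\overline\Omega$. By (a) and (11), it satisfies (1), and (2) with equality, against test functions in $C_c^\infty((0,\infty)\times\overline\Omega)$.

In particular $\frac12\|u(t)\|_2^2$ is constant. By (c) it equals $E_0+O(t)$, so it equals $E_0$. Again by (c), $u(t)-\bar u(t)\rightharpoonup0$ as $t\to0$. Thus $u(t)\rightharpoonup u_0$, and equality of the norms gives $u(t)\to u_0$ in $L^2$.

Applying (c) to the extra coordinate gives $\int_\Omega H_q\,dx\le\int_\Omega\bar\eta\,dx+C$. By (18), all terms of (1) are integrable up to $t=0$, and so are all terms of (2) if $q=3$. A cutoff in time now gives the weak formulations with their initial terms.

Finally, $\|\bar u(t)\|_2<\|u(t)\|_2$ for $t>0$, so $u\ne\bar u$. Replacing $\varepsilon$ by $\varepsilon/j$ gives solutions converging weakly to $\bar u$. So infinitely many of the velocities are distinct. ∎

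## 7. Proof of Theorem 4(ii) and (iii)

**Proof of (ii).** Put $\chi=x_3(1-x_3)$, so that $\langle\chi\rangle=1/6$. Choose $c_0>0$ with $|\partial_3u_0|^2\ge4c_0$.

**Step 1: the ansatz.** Let $s$ be smooth on $[0,\infty)\times\overline\Omega$, with $\langle s\rangle=0$ and $s(0)=\tilde u_0$. Let $(b,p)$, with $p$ of mean zero, solve the forced Euler equations on $\mathbb T^2$:
$$\partial_tb+\operatorname{div}_h(b\otimes b+\langle s\otimes s\rangle)+\nabla_hp=0,\qquad\operatorname{div}_hb=0,\qquad b(0)=\langle u_0\rangle .$$
Put
$$\bar u=b+s,\qquad\bar w=-\int_0^{x_3}\operatorname{div}_hs,\qquad\mathcal N=\operatorname{div}(\bar u\otimes\bar v),\qquad a=-\int_0^{x_3}(\partial_ts+\widetilde{\mathcal N}).$$
Both $\bar w$ and $a$ vanish at $x_3=0,1$, so $\bar w/\chi$ and $a/\chi$ are smooth.

Let $k=\kappa(t)\chi$, and define $M,W,F$ by (13) with $R=k\,\mathrm{Id}$. The functions $\kappa$ and $\Theta$ will be chosen below. The first two equations of (11) hold. Multiplying the second by $\bar u$, we find
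$$\partial_te+\operatorname{div}F=\mathcal E+\tfrac12\operatorname{div}\Theta,\qquad\mathcal E=\partial_tk+\bar w\,\partial_3k+k\operatorname{div}_h\bar u+a\cdot\partial_3\bar u.\tag{19}$$
Integrating (19) with $\Theta=0$ shows that $E(t)=\int_\Omega e=\frac12\|\bar u\|_2^2+\kappa/6$ satisfies $E'=\int_\Omega\mathcal E$.

**Step 2: short times.** Take $\kappa=c_0t^2$ and $s=\tilde u_0+ts_1+\frac12t^2s_2$. The field $\mathcal N(0)$ depends only on $u_0$, and $\partial_t\mathcal N(0)$ depends only on $u_0$ and $s_1$. So we may choose successively
$$s_1=-\widetilde{\mathcal N}(0),\qquad s_2=-\partial_t\widetilde{\mathcal N}(0)+\partial_3(\chi\,\partial_3u_0).$$
Both have vertical mean zero. Then $a=\chi\,(-t\,\partial_3u_0+O(t^2))$. Hence, for some $t_1>0$,
$$\mathcal E=\chi\,\big(2c_0t-t|\partial_3u_0|^2+O(t^2)\big)\le0\qquad\text{on }[0,2t_1].$$

**Step 3: all times.** For $0<h<t_1$, take a smooth cutoff $\beta(t)\in[0,1]$ equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_1+h$. Replace $s$ by $\beta s$ and $E$ by $E(0)+\int_0^t\beta E'$. Recompute $b,p,\bar w,a$, and put $\kappa=6(E-\frac12\|\bar u\|_2^2)$. Nothing changes for $t\le t_1$, and now $E'\le0$ for all $t$.

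After $t_1$, the force on $b$ is bounded independently of $h$ and acts only for a time $h$. Since $\|\bar u\|_2^2=\|b\|_2^2+\|s\|_2^2$, we get $\kappa(t)\ge\kappa(t_1)-Ch$ for $t\ge t_1$. Fix $h$ so that this lower bound is positive.

For $t\ge t_1+h$, the function $\kappa$ is constant and $s,\bar w,a,\mathcal E$ vanish. There $b$ has uniformly bounded vorticity and constant mean. So $b$ and $p$ are uniformly bounded in $W^{1,4}(\mathbb T^2)\subset L^\infty$.

Let $\zeta(t)\in[0,1]$ be smooth, zero near $t=0$, and equal to $1$ for $t\ge t_1$. The function $f=-2\zeta(\mathcal E-E')$ has mean zero on $\Omega$. Put
$$\Theta_h=6\chi\,\nabla_h\Delta_h^{-1}\langle f\rangle,\qquad\Theta_3=\int_0^{x_3}(f-6\chi\langle f\rangle).$$
Then $\operatorname{div}\Theta=f$, and $\Theta$ vanishes at $x_3=0,1$. By (19),
$$\partial_te+\operatorname{div}F=(1-\zeta)\mathcal E+\zeta E'\le0 .$$
So (11) holds. All fields are bounded and smooth up to $t=0$, and $e(0)=\frac12|u_0|^2$. The field $\Theta$ is $O(\chi)$ and has compact time support in $(0,\infty)$. The field $a$ is $O(t\chi)$ and vanishes for large $t$. Therefore
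$$|a|^2\le Ck,\qquad|\Theta|\le Ck.\tag{20}$$

**Step 4: a bounded constraint set.** Fix $y\in D$, so that $k>0$. By (13), $\bar z(y)$ is the midpoint of the two states with mean $\bar v$ and moments $(k\,\mathrm{Id},2a,0)$ and $(k\,\mathrm{Id},0,2\Theta)$.

To realise the first, let $(\xi_h,\xi_3)$ be uniform on the product of the unit disc and $[-1,1]$. Take
$$u'=2\sqrt k\,\xi_h,\qquad w'=2a\cdot u'/k+\xi_3 .$$
To realise the second, use Lemma 7 with $L^2=1+2\sup k$ and $\delta=\delta_0k$. By (20), a small constant $\delta_0$ satisfies the hypothesis of that lemma. Again by (20), in both cases $|\bar v+v'|\le J$ with $J$ independent of $y$.

So both states lie in $\operatorname{co}K_y$, where $K_y=\Phi_{p(y)}(\overline B_J)$. The first is an interior point. Otherwise a supporting hyperplane would give a nontrivial affine relation among the components of $\Phi_p$ on the support of its law, which contains an open set. But these components and the constant $1$ are linearly independent polynomials. Hence $\bar z(y)\in\operatorname{int}\operatorname{co}K_y$.

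Apply Theorem 1 with $I=\mathbb R$, using (12) and Theorem 2(iii). Property (a) now holds across $t=0$ as well as across $\partial\Omega$. So the resulting bounded fields are admissible weak solutions with datum $u_0$. Their total energy is $E(t)>\frac12\|\bar u(t)\|_2^2$ for $t>0$, so $u\neq\bar u$. Letting $\varepsilon\to0$ gives infinitely many, as before. ∎

**Proof of (iii).** Let $V$ be the smooth Euler solution on $\mathbb T^2$ with datum $u_0$. Test the momentum equation with $V$, using $\partial_3V=0$ and $\operatorname{div}_h\langle u\rangle=0$. For a.e. $t$,
$$\int_\Omega u(t)\cdot V(t)=\|u_0\|_2^2+\int_0^t\!\!\int_\Omega(u-V)\otimes(u-V):\nabla_hV .$$
Since $\|u(t)\|_2\le\|u_0\|_2=\|V(t)\|_2$, it follows that
$$\|(u-V)(t)\|_2^2\le2\int_0^t\|\nabla_hV\|_\infty\|u-V\|_2^2\,d\tau .$$
Gronwall's lemma gives $u=V$. The divergence and boundary conditions then give $w=0$. ∎
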